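\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bpi}{\boldsymbol{\pi}}

\begin{document}

\begin{center}
{\bf A short proof of the Kazakova--Plotnikov theorem\\
on multiple null-series in the Walsh system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Kazakova and Plotnikov constructed closed sets of measure zero that are $M$-sets for the $d$-dimensional Walsh system under rectangular, cubic and iterated convergence. We give a short self-contained proof of their theorem. The null-series is written as a Riesz product, and outside the set each of its distant partial sums reduces to at most $2^d$ small terms. Their results on portions and on the size of the coefficients follow from the same representation.
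\end{center}

Bibliography: 14 titles.

\section*{Introduction}

A series in an orthogonal system \emph{realizes} a set $A$ if it has a nonzero coefficient and converges to zero at every point outside $A$. Sets that can be realized are called \emph{$M$-sets}, and a series realizing a set of measure zero is called a \emph{null-series}. The subject goes back to the trigonometric example of D.~E.~Men'shov \cite{menshov}; see \cite{zygmund} for the classical theory.

For the one-dimensional Walsh system, $M$-sets of measure zero were found by A.~A.~Shneider \cite{shneider}, and a perfect one by V.~A.~Skvortsov \cite{skvortsov}. G.~G.~Gevorkyan \cite{gevorkyan} studied how small the coefficients of a null-series can be. In several variables one can multiply one-dimensional null-series (N.~N.~Kholshchevnikova \cite{kholshchevnikova}), but the resulting $M$-sets contain whole lines parallel to the axes. The mode of convergence also matters: S.~F.~Lukomskii \cite{lukomskii} found a set that is an $M$-set for cubes and not for rectangles.

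Developing ideas of \cite{skvortsov}, A.~D.~Kazakova and M.~G.~Plotnikov \cite{KP} constructed a family of closed sets $F^{\bpi}\subset\G^d$ of measure zero, indexed by sequences of coordinatewise permutations. Their main result \cite[Theorems~4.1 and~4.2]{KP} is that the series generating a natural quasi-measure on $F^{\bpi}$ realizes this set under rectangular, cubic and iterated convergence. Related uniqueness problems are treated in the later paper \cite{kazakova}. The only proof of this result that we know is the original one. It computes the coefficients from local Fourier coefficients of the quasi-measure and shows that the partial sums with indices in a suitable lattice vanish. It then splits the remainder of a general partial sum into two families of index boxes, which are estimated by different methods.

The proof given here (Theorem~\ref{T:main}) needs none of these steps. The series is the expansion of a product $\prod_s(1+f_s)$, where $f_s$ coincides with a single Walsh function on each dyadic cube of rank $m_s$. We keep these pieces intact. In each coordinate their spectra are disjoint intervals, so a partial sum cuts at most one of them, and an uncut piece vanishes outside its own dyadic interval. Hence at most $2^d$ pieces contribute at any point, and the elementary bound for the Dirichlet kernel shows that each contribution is small. This is Lemma~\ref{L:key}, the only estimate in the proof.

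The argument gives the rate $O(2^{s-m_s})$ in place of the rate $O(2^{s-m_s/2})$ obtained in \cite{KP}, and it allows the sequence $(m_s)$ to grow more slowly. Theorems~\ref{T:portion} and~\ref{T:coeff} recover the results on portions and on coefficients \cite[Theorems~4.7 and~4.3]{KP}. Remark~\ref{R:swap} shows that the convergence can fail everywhere if the permutations are not coordinatewise.

The sets, the series and the statements just listed are due to Kazakova and Plotnikov, and the tools we use are classical. Riesz products are treated in \cite[Chapter~V]{zygmund}. For Walsh series, the splitting \eqref{E:split} of their partial sums was used by J.-P.~Kahane \cite{kahane}, following Y.~Katznelson. The pieces \eqref{E:packet} are the Walsh wave packets of time-frequency analysis; see C.~Thiele \cite{thiele}. The bound \eqref{E:bound} is a form of an estimate of N.~J.~Fine \cite{fine}. All the facts we need are proved below.

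Definitions are collected in \S~\ref{S:prelim}, and the construction is described in \S~\ref{S:constr}. The two lemmas are proved in \S~\ref{S:lemmas} and the theorems in \S~\ref{S:main}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notations}

We fix $d\ge2$ and put $\N_0:=\N\cup\{0\}$ and $a:b:=\{a,\dots,b\}$. The binary digits of $n\in\N_0$ are $n_t$, so that $n=\sum_t n_t2^t$. Vectors are bold and their coordinates carry superscripts. Inequalities between vectors are coordinatewise, $\one:=(1,\dots,1)$, and
\[
B_k:=\{\bn\in\N_0^d\colon 2^k\one\le\bn<2^{k+1}\one\}.
\]
The indicator of a set $A$ is $\chi_A$.

\subsection{Basic definitions and preliminary facts}

\subsubsection{}

The dyadic group $\G$ is the compact group of sequences $g=(g_t)_{t\ge0}$ of zeros and ones, with termwise addition $\oplus$ modulo $2$ (see \cite{SWS}). Let $\mu$ be the normalized Haar measure on $\G^d$. The \emph{dyadic intervals} and \emph{dyadic cubes} of rank $m$ are
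\[
\Delta^{(m)}_a:=\{g\in\G\colon g_t=a_{m-1-t}\text{ for }t<m\},\qquad
\Delta^{(m)}_{\ba}:=\Delta^{(m)}_{a^1}\times\dots\times\Delta^{(m)}_{a^d},
\]
where $a,a^j\in0:2^m-1$. The \emph{children} of a cube of rank $m$ are its $2^d$ subcubes of rank $m+1$.

The Walsh functions are $W_n(g):=(-1)^{\sum_t n_tg_t}$ and $W_{\bn}(\bg):=\prod_jW_{n^j}(g^j)$. They are orthonormal characters, and $W_{2^mk+r}=W_{2^mk}W_r$ for $r<2^m$. The \emph{spectrum} of a Walsh polynomial is the set of indices of its nonzero coefficients. We say that a function \emph{has rank $m$} if it is constant on every cube of rank $m$. Equivalently, it is a Walsh polynomial with spectrum in $\{\bn<2^m\one\}$.

\subsubsection{}

The rectangular partial sums of a series $\sum_{\bn}c_{\bn}W_{\bn}$ are $S_{\bN}:=\sum_{\bn<\bN}c_{\bn}W_{\bn}$, and the cubic ones are $S_N:=S_{N\one}$. For the partial sums of a polynomial $P$ we write $S_{\bN}[P]$. Convergence \emph{over rectangles} is that of $S_{\bN}$ as $\min_jN^j\to\infty$. It implies convergence \emph{over cubes}, which is that of $S_N$ as $N\to\infty$. \emph{Iterated} convergence in the order $(j_1,\dots,j_d)$ is that of the repeated series $\sum_{n^{j_1}}\bigl(\dots\bigl(\sum_{n^{j_d}}c_{\bn}W_{\bn}\bigr)\dots\bigr)$.

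\subsubsection{}

The Dirichlet kernels $D_q:=\sum_{r<q}W_r$, $q\in\N_0$, satisfy
\begin{equation}\label{E:paley}
D_{2^m}(g)=\prod_{t<m}\bigl(1+(-1)^{g_t}\bigr)=2^m\chi_{\Delta^{(m)}_0}(g),
\end{equation}
\begin{equation}\label{E:bound}
|D_q(g)|\le2^w\quad\text{for all $q$, if }g\notin\Delta^{(w)}_0.
\end{equation}
To see \eqref{E:bound}, divide the terms of $D_q(g)$ into consecutive groups of $2^w$. A complete group has sum $W_{2^wk}(g)D_{2^w}(g)=0$, and fewer than $2^w$ terms remain.

If $\Delta$ is a cube of rank $m$ and $\bh\in\Delta$, then $\chi_\Delta(\bg)=2^{-dm}\prod_jD_{2^m}(g^j\oplus h^j)$ by \eqref{E:paley}. Therefore, for $\bk\in\N_0^d$,
\begin{equation}\label{E:packet}
\chi_\Delta W_{2^m\bk}=2^{-dm}\sum_{\br<2^m\one}W_{\br}(\bh)\,W_{2^m\bk+\br}.
\end{equation}

\subsubsection{}

A \emph{quasi-measure} is a finitely additive function of dyadic cubes. Since $S_{2^k}$ is the average of $S_{2^{k+1}}$ over each cube of rank $k$, every Walsh series \emph{generates} the quasi-measure
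\[
\tau(\Delta):=\int_\Delta S_{2^k}\,d\mu,\qquad\text{where $k$ is the rank of $\Delta$}.
\]
This quasi-measure determines all the sums $S_{2^k}$, and hence the series.

For a nonempty closed set $F$, the quasi-measure $\tau_F$ is defined recursively. We put $\tau_F(\G^d)=1$, give mass zero to cubes disjoint from $F$, and share the mass of a cube meeting $F$ equally among those of its children that meet $F$. Its restriction to a cube $\Delta$ is $\tau_F|_\Delta:=\tau_F(\,\cdot\,\cap\Delta)$.

\section{Construction of the $M$-sets and null-series}\label{S:constr}

Fix integers $m_s\ge0$, $s\in\N$, with $m_{s+1}\ge2m_s+1$; then $m_s\ge2^{s-1}-1$. For each $s$ fix permutations $\pi_s^1,\dots,\pi_s^d$ of $0:2^{m_s}-1$, and write $\bpi_s(\ba):=(\pi_s^1(a^1),\dots,\pi_s^d(a^d))$. Define $f_s\colon\G^d\to\{-1,1\}$ by
\begin{equation}\label{E:f}
f_s:=W_{2^{2m_s}\one+2^{m_s}\bpi_s(\ba)}\quad\text{on }\Delta^{(m_s)}_{\ba},\qquad\ba<2^{m_s}\one,
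\end{equation}
and put
\[
F_s:=\{f_s=1\},\qquad\widetilde F_s:=\bigcap_{t\le s}F_t,\qquad
F^{\bpi}:=\bigcap_{s=1}^\infty F_s,\qquad
P_s:=\prod_{t\le s}(1+f_t)=2^s\chi_{\widetilde F_s}.
\]
Here $\widetilde F_0=\G^d$ and $P_0=1$. The functions $f_s$ and $P_s$ have rank $2m_s+1\le m_{s+1}$. In particular, $F^{\bpi}$ is closed.

The sets of \cite{KP} are the case $m_1=0$, $m_{s+1}=2(2m_s+1)$; their basic set corresponds to identity permutations. Indeed, the layer $F_s$ is defined there, on each cube $\Delta^{(2m_s)}_{2^{m_s}\ba+\bb}\subset\Delta^{(m_s)}_{\ba}$ with $\bb<2^{m_s}\one$, by the equation
\[
W_{2^{2m_s}\one}(\bg)=W_{\bpi_s(\ba)}\bigl(\Delta^{(m_s)}_{\bb}\bigr).
\]
The digits of $g^j$ in places $m_s:2m_s-1$ are the first $m_s$ digits of the points of $\Delta^{(m_s)}_{b^j}$. So the right-hand side equals $W_{2^{m_s}\bpi_s(\ba)}(\bg)$, and the equation says that $f_s(\bg)=1$.

For any function $P$ of rank $m_s$ we have
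\begin{equation}\label{E:Pf}
Pf_s=\sum_{\ba<2^{m_s}\one}P\bigl(\Delta^{(m_s)}_{\ba}\bigr)\,
\chi_{\Delta^{(m_s)}_{\ba}}\,W_{2^{2m_s}\one+2^{m_s}\bpi_s(\ba)}.
\end{equation}
By \eqref{E:packet}, the terms of this sum have disjoint spectra, all contained in $B_{2m_s}$. In particular, the spectrum of $P_s-P_{s-1}=P_{s-1}f_s$ lies in $B_{2m_s}$. Expanding each summand, we obtain a Walsh series
\begin{equation}\label{E:series}
\sum_{\bn}\tau_{\bn}W_{\bn}:=1+\sum_{s=1}^\infty P_{s-1}f_s.
\end{equation}
The position of the blocks $B_{2m_s}$ on the diagonal gives two formulas for its partial sums:
\begin{align}
S_{\bN}&=P_{s-1}+S_{\bN}[P_{s-1}f_s]&&\text{if }2^{2m_s}\le\min_jN^j<2^{2m_{s+1}},\label{E:split}\\
S_{2^k}&=P_s&&\text{if $s$ is the number of $t$ with }2m_t<k.\label{E:dyadic}
\end{align}
The constant term of $P_s=2^s\chi_{\widetilde F_s}$ is $1$. Hence $\mu(\widetilde F_s)=2^{-s}$ and $\mu(F^{\bpi})=0$.

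\section{Auxiliary lemmas}\label{S:lemmas}

The first lemma only identifies \eqref{E:series} with the series considered in \cite{KP}.

\begin{lem}\label{L:tau}
The series \eqref{E:series} generates the quasi-measure $\tau_{F^{\bpi}}$.
\end{lem}

\begin{proof}
Let $\tau$ be the quasi-measure it generates, and let $k$ and $s$ be as in \eqref{E:dyadic}. A cube of rank $k$ either lies in $\widetilde F_s$ and has mass $2^{s-dk}$, or is disjoint from $\widetilde F_s$ and has mass zero. A cube of positive mass has a child of positive mass, and so on; the common point of these nested cubes belongs to every set $\widetilde F_t$. Thus the cubes of rank $k$ that meet $F^{\bpi}$ are exactly those of nonzero mass, and their masses are equal. Together with $\tau(\G^d)=1$, this is the definition of $\tau_{F^{\bpi}}$.
\end{proof}

\begin{lem}\label{L:key}
Let $P$ have rank $m_s$ and vanish on a dyadic cube $Q$ of rank $w$. Then
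\[
\bigl|S_{\bN}[Pf_s](\bg)\bigr|\le2^{d+w-m_s}\|P\|_\infty
\qquad\text{for all $\bg\in Q$ and $\bN\in\N^d$}.
\]
\end{lem}

\begin{proof}
Write $m=m_s$. For each $a\in0:2^m-1$ choose a point $h_a\in\Delta^{(m)}_a$, and let $q^j(a)$ be the number of integers less than $N^j$ in the interval
\[
I^j(a):=2^{2m}+2^m\pi_s^j(a)+[0,2^m).
\]
Apply $S_{\bN}$ to each term of \eqref{E:Pf}. By \eqref{E:packet}, the result factors over the coordinates, and
\begin{equation}\label{E:sum}
\bigl|S_{\bN}[Pf_s](\bg)\bigr|\le\sum_{\ba<2^m\one}\bigl|P(h_{a^1},\dots,h_{a^d})\bigr|\prod_{j=1}^dK^j(a^j),
\end{equation}
where $K^j(a):=2^{-m}\bigl|D_{q^j(a)}(g^j\oplus h_a)\bigr|\le1$.

\emph{At most $2^d$ terms are nonzero.} Fix $j$. The intervals $I^j(a)$ are pairwise disjoint, so $0<q^j(a)<2^m$ for at most one $a$. If $q^j(a)=0$, then $K^j(a)=0$. If $q^j(a)=2^m$, then by \eqref{E:paley} we have $K^j(a)=0$ unless $g^j\in\Delta^{(m)}_a$. Thus $K^j(a)\ne0$ for at most two values of $a$.

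\emph{Each term is at most $2^{w-m}\|P\|_\infty$.} In a nonzero term the point $(h_{a^1},\dots,h_{a^d})$ lies outside $Q$. Hence $g^j\oplus h_{a^j}\notin\Delta^{(w)}_0$ for some $j$, and $K^j(a^j)\le2^{w-m}$ by \eqref{E:bound}. The other factors $K^i(a^i)$ are at most $1$.
\end{proof}

\section{Main results}\label{S:main}

\begin{theorem}\label{T:main}
For every choice of $(m_s)$ and $\bpi$ as in \S~\ref{S:constr}, the set $F^{\bpi}$ is an $M$-set for the $d$-dimensional Walsh system under convergence over rectangles, convergence over cubes, and iterated convergence in any order. In each of these senses it is realized by the null-series \eqref{E:series}, which generates $\tau_{F^{\bpi}}$. More precisely, if $\bg\notin F_t$, $s>t$ and $2^{2m_s}\le\min_jN^j<2^{2m_{s+1}}$, then
\begin{equation}\label{E:rate}
|S_{\bN}(\bg)|\le2^{d+2m_t+s-m_s}.
\end{equation}
\end{theorem}

\begin{proof}
We already know that $\mu(F^{\bpi})=0$ and that the series has constant term $1$ and generates $\tau_{F^{\bpi}}$.

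Let $\bg\notin F_t$ and $s>t$. The factor $1+f_t$ of $P_{s-1}$ vanishes on the cube of rank $w=2m_t+1$ containing $\bg$. Hence \eqref{E:split} gives $S_{\bN}(\bg)=S_{\bN}[P_{s-1}f_s](\bg)$, and Lemma~\ref{L:key} with $\|P_{s-1}\|_\infty=2^{s-1}$ gives \eqref{E:rate}. As $\min_jN^j\to\infty$, we have $s\to\infty$ and $s-m_s\to-\infty$. So the series converges to zero outside $F^{\bpi}$ over rectangles, and therefore over cubes.

Now fix an order $(j_1,\dots,j_d)$. If $\tau_{\bn}\ne0$, then $n^j\le2n^{j_1}$ for all $j$. Thus the inner sums of the repeated series are finite. Its outer sum over $n^{j_1}<N$ equals $S_{\bN}(\bg)$, where $N^{j_1}=N$ and $N^j=2N$ for $j\ne j_1$. This tends to zero by what has just been proved.
\end{proof}

\begin{theorem}\label{T:portion}
If a dyadic cube $\Delta$ meets $F^{\bpi}$, then the series generating $\tau_{F^{\bpi}}|_\Delta$ realizes $\Delta\cap F^{\bpi}$ in all the senses of Theorem~\ref{T:main}. Consequently, $G\cap F^{\bpi}$ is an $M$-set for every open set $G$ that meets $F^{\bpi}$.
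\end{theorem}

\begin{proof}
Choose $s_0$ so that $m_{s_0}$ is at least the rank of $\Delta$, and consider the series
\[
\chi_\Delta P_{s_0-1}+\sum_{s\ge s_0}\chi_\Delta P_{s-1}f_s.
\]
Its first summand has rank $m_{s_0}$, and the others have spectra in the blocks $B_{2m_s}$. So \eqref{E:split} and \eqref{E:dyadic} hold for large $s$ and $k$ with every $P_t$ replaced by $\chi_\Delta P_t$. By Lemma~\ref{L:tau} and additivity, the series generates $\tau_{F^{\bpi}}|_\Delta$. In particular, its constant term is $\tau_{F^{\bpi}}(\Delta)>0$.

If $\bg\notin\Delta\cap F^{\bpi}$, then for all large $s$ the functions $\chi_\Delta P_{s-1}$ vanish on one fixed cube containing $\bg$. Lemma~\ref{L:key} gives $S_{\bN}(\bg)=O(2^{s-m_s})$ as before. The argument for iterated convergence applies as soon as $N\ge2^{m_{s_0}}$. For the last assertion, take $\Delta\subset G$.
\end{proof}

\begin{theorem}\label{T:coeff}
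Suppose that a series $\sum_{\bn}\psi_{\bn}W_{\bn}$ converges to zero over cubes outside $F^{\bpi}$, and that $\psi_{\bn}=o(\tau_{\bn})$ as $\max_jn^j\to\infty$. Then all $\psi_{\bn}$ are zero.
\end{theorem}

\begin{proof}
By \eqref{E:Pf} and \eqref{E:packet}, $|\tau_{\bn}|\le2^{s-1-dm_s}$ on $B_{2m_s}$. Hence
\[
\varepsilon_s:=\max_{\bn\in B_{2m_s}}|\psi_{\bn}|=o(2^{s-dm_s}).
\]

Let $T_k:=\sum_{\bn<2^k\one}\psi_{\bn}W_{\bn}$. We first use a standard argument (compare \cite[Lemma~1]{plotnikov}) to show that $T_k$ vanishes on every cube of rank $k$ disjoint from $F^{\bpi}$. The value of $T_k$ on such a cube is the average of $T_{k+1}$ over its children, so $|T_{k+1}|\ge|T_k|$ on some child. Continuing, we find a point of the cube at which $|T_l|$ is nondecreasing for $l\ge k$. Since $T_l\to0$ there, $T_k=0$ on the cube.

Take $k=2m_s+1$. Then $T_k$ vanishes outside $\widetilde F_s$, so $T_k=T_kf_s$. For each cube $\Delta$ of rank $m_s$, formulas \eqref{E:f} and \eqref{E:packet} give
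\[
\Bigl|\int_\Delta T_k\,d\mu\Bigr|=\Bigl|\int_{\G^d}T_k\,\chi_\Delta f_s\,d\mu\Bigr|\le\varepsilon_s.
\]
This integral is zero unless $\Delta$ is one of the $2^{dm_s-s+1}$ cubes forming $\widetilde F_{s-1}$. If $\bn<2^{m_s}\one$, then $W_{\bn}$ is constant on each $\Delta$, and so
\[
|\psi_{\bn}|=\Bigl|\int_{\G^d}T_kW_{\bn}\,d\mu\Bigr|\le2^{dm_s-s+1}\varepsilon_s.
\]
It remains to fix $\bn$ and let $s\to\infty$.
\end{proof}

\begin{rem}\label{R:swap}
The construction of \S~\ref{S:constr} and Lemma~\ref{L:tau} make sense for arbitrary permutations $\bpi_s$ of $(0:2^{m_s}-1)^d$. However, the series \eqref{E:series} may then diverge over rectangles at every point.

Let each $\bpi_s$ interchange $a^1$ and $a^2$, and fix $g^2,\dots,g^d$. With $m=m_s$, the only factors of \eqref{E:f} that depend on $g^1$ are
\[
W_{2^{2m}+2^ma^2}(g^1)\qquad\text{and}\qquad
W_{2^ma^1}(g^2)=(-1)^{\sum_{i<m}g^1_{m-1-i}\,g^2_{m+i}}.
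\]
So, as a function of $g^1$, we have $f_s=\pm W_{\nu_s}$ for some $\nu_s\in[2^{2m},2^{2m+1})$. The $\nu_s$-th coefficient of the one-dimensional polynomial $P_s=\prod_{t\le s}(1\pm W_{\nu_t})$ is then $\pm1$. If $N^1\le N^2=\dots=N^d=2^{2m+1}$, then $S_{\bN}$ is the $N^1$-th partial sum of this polynomial. Thus, for every $s$, the sums with $N^1=\nu_s$ and $N^1=\nu_s+1$ differ by $\pm1$.
\end{rem}

\end{document}
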